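\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Triv}{Triv}

\begin{document}
\title[Finite homotopy theories in odd dimensions]{Electric--magnetic duality and the classification of finite homotopy theories in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite homotopy theories are the higher analogues of Dijkgraaf--Witten theories. We prove that, in every odd dimension $n=2k+1\geq 5$, two of them have the same partition function if and only if they are connected by a chain of electric--magnetic dualities. Every theory has a reduction with no fields of degree greater than $k$, and two reduced theories with the same partition function differ by a single duality in degree $k$. As a consequence, the $(k-1)$-type of the reduction is determined by the partition function.
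\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a space with finitely many non-trivial homotopy groups, all of them finite. Counting maps from closed $n$-manifolds to $F$, with weights given by a bordism invariant, produces the partition function of a topological field theory. When $F$ is the classifying space of a finite group, this is Dijkgraaf--Witten theory \cite{DW}. The general construction, known as a {\em finite homotopy theory} or a finite higher gauge theory, is developed in \cite{Q, FHLT, RS}.

The space $F$ cannot be recovered from the partition function. A finite Fourier transform, called {\em electric--magnetic duality}, replaces a field of degree $i$ with values in an Abelian group $A$ by a field of degree $n-1-i$ with values in the dual group, see \cite{KT, FT, Li}. In dimension $3$, this operation accounts for all braided equivalences between the modular categories of Dijkgraaf--Witten theories \cite{Na, NN, Da, U}. In dimensions $4$ and $5$ there are classification results for topological orders, obtained by means of higher categories \cite{LKW, JF, JY}. This leads to the question of whether duality explains every coincidence between finite homotopy theories. We answer it affirmatively in all odd dimensions $n\geq 5$, assuming only that the numerical invariants of closed manifolds agree. To our knowledge, this was not known in any of these dimensions. Even dimensions, where a field of middle degree can contribute a Gauss sum, are not considered here.

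Section~\ref{prelim} fixes the terminology and recalls the facts we need from Kreck's surgery theory \cite{Kr}.

In Section~\ref{duality} we define a duality as a bordism invariant of a fiberwise join. This formulation is modeled on topological T-duality \cite{BS}. We verify in this setting the familiar facts that dualities preserve partition functions and that fields of degree greater than $k=(n-1)/2$ can be dualized away. A theory with no such fields is called {\em reduced}.

Section~\ref{relative} contains the main argument. We consider theories with a single field of degree $k$ over a fixed base. A linear relation between their partition functions gives an intertwiner of large rank between representations of mapping class groups of $2k$-manifolds. We show that, in large genus, intertwiners come from correspondences, and that a correspondence can have such a rank only if it is a duality (Proposition~\ref{rank}). The description of mapping class group orbits by bordism classes that underlies this step has precedents in \cite{DT, GRW}.

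The classification is completed in Theorem~\ref{main}. The base is recovered by a counting argument going back to Lov\'asz \cite{Lo}. Reutter and Schommer-Pries \cite{RS} combined an argument of this kind with Kreck's theorem to study the opposite question of which manifolds are distinguished by such theories. In Corollary~\ref{list} we list the reduced theories with a given partition function.

\section{Preliminaries}
\label{prelim}

We fix an odd integer $n=2k+1$ with $k\geq 2$. Manifolds are smooth, compact, and oriented. Fibers, fiber products, pushouts, and spaces of lifts are taken in the homotopy sense. The group $U(1)$ has the discrete topology, and $\widehat{A}=\Hom(A,U(1))$.

\subsection{Finite spaces and integration}

A map is {\em $m$-connected} if it is bijective on $\pi_j$ for $j<m$ and surjective on $\pi_m$. It is {\em $m$-truncated} if its fibers have no homotopy groups above degree $m$. A $(-1)$-truncated map is an inclusion of components. Every map has an essentially unique Moore--Postnikov factorization into an $m$-connected map followed by an $(m-1)$-truncated one.

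A space $F$ is {\em $\pi$-finite} if it has finitely many components, each with finitely many non-trivial homotopy groups, all finite. For a function $\varphi$ on $\pi_0F$ put
\[
\int_F\varphi=\sum_{x\in\pi_0F}\varphi(x)\prod_{j\geq1}|\pi_j(F,x)|^{(-1)^j},
\qquad \#F=\int_F1.
\]
By the homotopy exact sequence, an integral can be computed by first integrating along the fibers of a map of $\pi$-finite spaces.

Let $A$ be a local system of finite Abelian groups on a space $S$. By a {\em $K(A,i)$-bundle} $X\to S$ we mean the principal bundle classified by a class $o_X\in H^{i+1}(S;A)$. For $i\geq1$, every map whose fibers are Eilenberg--MacLane spaces of finite Abelian groups in degree $i$ has this form. A map $M\to S$ lifts to $X$ if and only if $o_X$ vanishes on $M$. In this case the components of the space of lifts form a torsor over $H^i(M;A)$, and its $j$th homotopy group is $H^{i-j}(M;A)$. For a local subsystem $D\subset A$, let $X/D$ be the $K(A/D,i)$-bundle classified by the image of $o_X$.

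\subsection{Finite homotopy theories}

Let $X$ be a space over $BSO$. An {\em $X$-structure} on a manifold $M$ is a lift of its stable normal bundle to $X$. We write $\F_X(M)$ for the space of $X$-structures and $\Omega_d(X)$ for the bordism group of closed $d$-dimensional $X$-manifolds.

\begin{definition}
A {\em background} is an $(n-1)$-truncated map $X\to BSO$ with $\pi$-finite fiber. A {\em theory} is a background $X$ together with a homomorphism $\omega_X:\Omega_n(X)\to U(1)$. Its {\em partition function} assigns to a closed connected $n$-manifold $M$ the number
\[
Z_X(M)=\int_{a\in\F_X(M)}\omega_X(M,a).
\]
A theory is {\em reduced} if $X\to BSO$ is $k$-truncated.
\end{definition}

Taking $X=F\times BSO$ and a class in $H^n(F;U(1))$ gives the usual theory with target $F$. We need more general backgrounds because the dual of a product need not be a product. Every background has a CW model with finite skeleta, so its bordism groups are finitely generated.

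\subsection{Mapping tori and stabilization}
\label{tori}

Let $W$ be a closed $2k$-manifold and let $T$ be a space over $BSO$. Denote by $\M_T(W)$ the homotopy quotient of $\F_T(W)$ by the group of orientation-preserving diffeomorphisms. A loop in $\M_T(W)$ determines a bundle over the circle, its {\em mapping torus}. The bounding stable framing of the circle makes it a $T$-manifold. Considering bundles over a pair of pants, we see that this gives a homomorphism
\begin{equation}
\label{torus map}
\pi_1(\M_T(W),t)\to\Omega_n(T)
\end{equation}
for each $T$-structure $t$.

Suppose that $T$ is a connected background. The {\em standard} structure on $S^k\times D^{k+1}$, and on its boundary $S^k\times S^k$, is the one restricted from $D^{2k+1}$. To {\em stabilize} a connected $T$-manifold $W$ is to take its connected sum with the standard $S^k\times S^k$. The next lemma is a consequence of Kreck's proof of his stable classification theorem \cite[Theorem 2]{Kr}. See \cite{GRW} for much stronger statements.

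\begin{lemma}
\label{Kreck}
Let $W,W'$ be closed $2k$-dimensional $T$-manifolds whose maps to $T$ are $k$-connected.
\begin{enumerate}
\item[(i)] If $W$ and $W'$ are $T$-bordant and have the same Euler characteristic, then they become isomorphic $T$-manifolds after sufficiently many stabilizations.
\item[(ii)] After sufficiently many stabilizations of $W$, the homomorphism \eqref{torus map} is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be a $T$-bordism from $W$ to $W'$. We recall Kreck's argument. Surgeries in the interior make $V\to T$ $k$-connected. Then $(V,W)$ and $(V,W')$ are $(k-1)$-connected, and handle trading leaves only handles of indices $k$ and $k+1$. The attaching spheres of the $k$-handles are null-homotopic in $T$, hence in $W$, so they bound disjoint discs in $W$. Since $\pi_kW\to\pi_kT$ is onto, the discs can be chosen so that the resulting $k$-spheres in $V$ are null-homotopic in $T$. The $k$-handles are then standard. The same argument applies from the other end of $V$. Thus, the middle level is a stabilization of both $W$ and $W'$. The numbers of stabilizations agree if the Euler characteristics do, which proves (i).

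For (ii), let $M$ be a closed $n$-dimensional $T$-manifold and take $V=(W\times[0,1])\sqcup M$. The two descriptions of the middle level give an automorphism $\phi$ of a stabilization of $W$. Gluing the ends of the modified $V$ produces a manifold bordant to $M$. The same manifold is obtained from the mapping torus of $\phi$ by surgeries on the belt spheres of the standard handles. So $[M]$ lies in the image of \eqref{torus map}, and it remains there after further stabilizations. Apply this to a finite set of generators of $\Omega_n(T)$.
\end{proof}

\section{Electric--magnetic duality and reduced theories}
\label{duality}

\subsection{Dual theories}

Let $S$ be a background, let $X\to S$ be a $K(A,i)$-bundle, and let $Y\to S$ be a $K(A',j)$-bundle, where $i,j\geq0$ and $i+j=n-1$. The {\em fiberwise join} $P=X*_SY$ is the pushout of
\[
X\leftarrow X\times_SY\to Y.
\]
Its fiber $P_s=X_s*Y_s$ is $(n-1)$-connected, and
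\begin{equation}
\label{join group}
\pi_n(P_s)=\widetilde{H}_i(X_s)\otimes\widetilde{H}_j(Y_s)\to A\otimes A'
\end{equation}
is surjective. It is an isomorphism when $i,j\geq1$. A sphere in $P_s$ with its bounding framing is a $P$-manifold, so there is a homomorphism $\pi_n(P_s)\to\Omega_n(P)$, invariant under $\pi_1(S)$.

\begin{definition}
\label{def dual}
Theories $X$ and $Y$ are {\em dual of type $(i,j)$} if they admit bundle structures over some $S$ as above and there is a homomorphism $\Theta:\Omega_n(X*_SY)\to U(1)$ such that
\begin{enumerate}
\item[(1)] $\Theta$ restricts to $\omega_X$ on $X$ and to $\omega_Y$ on $Y$, and
\item[(2)] for every $s\in S$, the restriction of $\Theta$ to $\pi_n(P_s)$ factors through \eqref{join group} and gives a perfect pairing $\beta:A\otimes A'\to U(1)$.
\end{enumerate}
\end{definition}

When $A=A'=0$, this means that $X$ and $Y$ are equivalent over $BSO$ by a map identifying $\omega_X$ with $\omega_Y$. We then call the theories {\em isomorphic}.

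Let $M$ be a closed connected $n$-dimensional $S$-manifold. Two lifts $p,p'$ of $M$ to $P$ have a difference class in $H^n(M;\pi_n(P_s))$. Denote its image in $H^n(M;A\otimes A')$ by $d(p,p')$. Up to homotopy, $p'$ is obtained from $p$ by a connected sum with a sphere in a fiber. Therefore,
\begin{equation}
\label{difference}
\Theta(M,p')=\beta(d(p,p'))\,\Theta(M,p),
\end{equation}
where $\beta$ is followed by evaluation on the fundamental class. This formula does not require $\beta$ to be perfect.

\begin{proposition}
\label{Poisson}
Let $X$ and $Y$ be dual over $S$. For every closed connected $n$-dimensional $S$-manifold $M$, the integral of $\omega_X$ over the lifts of $M$ to $X$ equals the integral of $\omega_Y$ over its lifts to $Y$. In particular, $Z_X=Z_Y$.
\end{proposition}
\begin{proof}
Pull all bundles back to $M$. Suppose that $X$ has a section $a$. Collapsing the cone $a*Y$ identifies $P$ with the fiberwise smash product $X\wedge(S^0*Y)$, where one pole of $S^0*Y$ is the base point. For $u\in H^i(M;A)$, the section $a+u$ becomes the smash product of $u$ with the other pole. The primary difference of the poles is $\pm o_Y$, so
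\[
d(a,a+u)=\pm\,u\cup o_Y.
\]
By \eqref{difference} and Poincar\'e duality, the integral for $X$ vanishes unless both $o_X$ and $o_Y$ vanish on $M$. The same holds for $Y$.

If both classes vanish, then every section of $X$ is homotopic in $P$ to every section of $Y$. So the two integrands are equal to the same constant. The cardinalities of the spaces of lifts are
\[
\prod_{t\leq i}|H^t(M;A)|^{(-1)^{i-t}}
\qquad\text{and}\qquad
\prod_{t\leq j}|H^t(M;A')|^{(-1)^{j-t}}.
\]
Since $A'\cong\widehat{A}$, we have $|H^t(M;A')|=|H^{n-t}(M;A)|$. The ratio of the two products is therefore $|A|^{(-1)^i\chi(M)}$, which is $1$ because $n$ is odd.
\end{proof}

\begin{example}
\label{Z4}
Let $X=K(\ZZ/4,k)\times BSO$ with $\omega_X=1$. It is a $K(\ZZ/2,k)$-bundle over $S=K(\ZZ/2,k)\times BSO$ with $o_X=\mathrm{Sq}^1x$, where $x$ is the fundamental class. Let $Y=K(\ZZ/2,k)\times S$ and let $y$ be the fundamental class of the new factor. The zero section of $Y$ identifies $P$ with $Y\wedge(S^0*X)$, whose fundamental class vanishes on $X$ and restricts to $y\cup\mathrm{Sq}^1x$ on $Y$. So $X$ is dual to the theory with target $K(\ZZ/2\times\ZZ/2,k)$ and weight $(-1)^{y\cup\mathrm{Sq}^1x}$. In particular, the partition function does not determine the group of fields of degree $k$ in a reduced theory.
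\end{example}

\subsection{The reduction of a theory}
\label{sect reduction}

Let $I$ be the spectrum characterized by $[E,I]=\Hom(\pi_0E,U(1))$. Let $X$ be a theory which is a $K(A,i)$-bundle over a background $\theta:S\to BSO$, where $k\leq i\leq n-1$. Represent $\omega_X$ by a map from the Thom spectrum of $X$ to $\Sigma^nI$. This Thom spectrum is the colimit over $s\in S$ of $\mathbb{S}^{\theta(s)}\wedge\Sigma^\infty_+X_s$. Thus, we obtain a family of maps
\[
\omega_s:X_s\to J_s:=\Map(\mathbb{S}^{\theta(s)},\Sigma^nI).
\]
Let $\Triv(X/S)\to S$ be the fibration whose fiber at $s$ is the space of extensions of $\omega_s$ to the cone on $X_s$. These extensions assemble into a map from $X*_S\Triv(X/S)$ to $J$ over $S$, and hence give a tautological character
\begin{equation}
\label{tautological}
\Omega_n(X*_S\Triv(X/S))\to U(1)
\end{equation}
extending $\omega_X$.

The fiber $\Triv(X/S)_s$ is non-empty if and only if $\omega_s$ is trivial on the reduced stable homotopy group $\pi^s_nK(A,i)$. In this case
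\begin{equation}
\label{pi Triv}
\pi_t\Triv(X/S)_s\cong\Hom(\pi^s_{n-1-t}K(A,i),\,U(1)),
\end{equation}
where for $t=0$ the left side is a torsor over the right. For $t=n-1-i$ this group is $\widehat{A}$, and the pairing induced by \eqref{tautological} is evaluation, up to sign. By the Freudenthal theorem,
\begin{equation}
\label{Freudenthal}
\pi^s_mK(A,i)=0\qquad\text{for } i<m\leq 2i-1.
\end{equation}

\begin{proposition}
\label{reduction}
Every theory is connected to a reduced one by a chain of dualities.
\end{proposition}
\begin{proof}
Let $i>k$ be the top degree of a non-trivial homotopy group of the fiber of $X\to BSO$, and let $S$ be the fiberwise $(i-1)$-truncation of $X$. Then $X\to S$ is a $K(A,i)$-bundle with $i<n\leq2i-1$. By \eqref{pi Triv} and \eqref{Freudenthal}, $Y=\Triv(X/S)$ is a $K(\widehat{A},n-1-i)$-bundle. The character \eqref{tautological} makes $Y$ a theory dual to $X$. Since $n-1-i<k$, the map $Y\to BSO$ is $(i-1)$-truncated, and we proceed by induction.
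\end{proof}

We call the theory obtained by this procedure the {\em reduction} of $X$.

\section{Theories over a fixed base}
\label{relative}

\subsection{Relative partition functions}

\begin{definition}
A {\em base} is a connected background $B$ such that $B\to BSO$ is $(k-1)$-truncated. A {\em $B$-theory} is a theory $X$ with a map $X\to B$ over $BSO$ which is a $K(A,k)$-bundle. Its {\em order} is $|A|$.
\end{definition}

Fix a base $B$. For a $B$-manifold $M$, let $\F_{X/B}(M)$ be the space of lifts of its structure to $X$. If $M$ is closed and $n$-dimensional, put
\[
Z_{X/B}(M)=\int_{\F_{X/B}(M)}\omega_X.
\]
Two $B$-theories are {\em $B$-dual} if they are dual of type $(k,k)$ over a background $S$ through which their maps to $B$ factor by a common map $S\to B$. By Proposition~\ref{Poisson}, they then have the same relative partition function.

\begin{lemma}
\label{surgery}
Let $X$ be a $B$-theory of order $\alpha$. If $M'$ is obtained from $M$ by a $B$-surgery on a sphere of dimension $t\leq k-1$, then
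\[
Z_{X/B}(M')=\alpha^{(-1)^{k-t-1}}Z_{X/B}(M).
\]
\end{lemma}
\begin{proof}
The trace $V$ of the surgery is obtained from $M'$ by attaching a cell of dimension $n-t\geq k+2$. So $\F_{X/B}(V)\to\F_{X/B}(M')$ is an equivalence. It is also obtained from $M$ by attaching a cell of dimension $t+1\leq k$. So every fiber of $\F_{X/B}(V)\to\F_{X/B}(M)$ is a $K(A,k-t-1)$. The result follows from the bordism invariance of $\omega_X$.
\end{proof}

\subsection{Representations of mapping class groups}

Thicken a finite $k$-skeleton of $B$ to an $n$-dimensional $B$-manifold $H$ with handles of index at most $k$. Let $H_g$ be the boundary connected sum of $H$ with $g$ standard copies of $S^k\times D^{k+1}$. Put $W=\partial H$ and $W_g=\partial H_g$. The maps $W_g\to H_g\to B$ are $k$-connected. For a local system $A$ on $B$ we have
\begin{equation}
\label{cohomology}
H^k(W_g;A)=H^k(W;A)\oplus A^{2g},\qquad H^{k-1}(W_g;A)=H^{k-1}(H;A).
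\end{equation}

Let $\M_B$ be the component of $\M_B(W_g)$ containing this structure and let $\Gamma_g=\pi_1\M_B$. For a space $T$ over $B$, let $\M_T$ be the part of $\M_T(W_g)$ lying over $\M_B$. The fiber of $\M_T\to\M_B$ is $\F_{T/B}(W_g)$, so the components of $\M_T$ correspond to the $\Gamma_g$-orbits of lifts.

\begin{lemma}
\label{bounded}
Let $T\to B$ be a $K(C,k)$-bundle. There is $g_0$ such that, for all $g\geq g_0$, every $\Gamma_g$-orbit of lifts of $W_g$ to $T$ contains a stabilization of a lift of $W_{g_0}$.
\end{lemma}
\begin{proof}
Since $H^{k+1}(H;C)=0$, there is a lift $t_0$ of $H_g$ which is standard on the $g$ new handles. Sliding these handles over one another leaves their cores null-homotopic in $T$, so the handles remain standard. Hence, handle slides are realized by automorphisms of $(H_g,t_0)$.

Write a given lift of $W_g$ as $t_0+u$, with $u\in H^k(W_g;C)$, and put $c=|C|$. A homomorphism from a lattice to $C$ vanishes on a direct summand of corank at most $c$. So after handle slides $u$ vanishes on the belt spheres of all but $c$ of the new handles. Sliding the remaining $g-c$ handles among themselves, we make $u$ vanish also on the cores of all but $c$ of them. Thus, we can take $g_0=2c$.
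\end{proof}

Let $X$ be a $B$-theory. Composing \eqref{torus map} with $\omega_X$, we obtain the monodromy of a flat unitary line bundle $\Li_X$ on $\M_X$. Let $\Pi_X$ be the set of components of $\F_{X/B}(W_g)$ on which $\Li_X$ is trivial. For $a\in\Pi_X$, let $\ell_a$ be the line of parallel sections over $a$. The space
\[
V_X(g)=\bigoplus_{a\in\Pi_X}\ell_a
\]
is a finite-dimensional unitary representation of $\Gamma_g$.

\begin{lemma}
\label{states}
Let $X$ be a $B$-theory of order $\alpha$.
\begin{enumerate}
\item[(i)] The trace of $\phi\in\Gamma_g$ on $V_X(g)$ is $Z_{X/B}(M_\phi)$, where $M_\phi$ is the mapping torus.
\item[(ii)] We have $\dim V_X(g)\geq\alpha^{2g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A lift of $M_\phi$ is a loop in $\M_X$ covering $\phi$. Its starting point lies in a component $K$ of $\F_{X/B}(W_g)$ fixed by $\phi$, and the loops with a given starting point form a torsor over the loop space $\Omega K$. Since $\#K\cdot\#\Omega K=1$, the contribution of $K$ is the average of the monodromy over a coset of $\pi_1K$. It is zero if $K\notin\Pi_X$. Otherwise it is the scalar by which $\phi$ acts on $\ell_K$.

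(ii) Fix a lift of $H$. By \eqref{cohomology}, there are $\alpha^{2g}$ components of lifts of $W_g$ that agree with it outside the new handles. We claim that they belong to $\Pi_X$. By the second equality in \eqref{cohomology}, a loop in such a component comes from a loop of lifts of $H$. As $k\geq2$, this loop can be taken to be constant near the disc where the new handles are attached. Its mapping torus is then a fiberwise connected sum of two families, and so is bordant to their disjoint union. One of them bounds $S^1\times H$. The other is a constant family, which also bounds.
\end{proof}

\subsection{Intertwiners of large rank}

\begin{proposition}
\label{rank}
Let $X$ and $Y$ be $B$-theories of the same order $\alpha$. Suppose that for some $\varepsilon>0$ and infinitely many $g$ there is a $\Gamma_g$-equivariant map $V_X(g)\to V_Y(g)$ of rank at least $\varepsilon\alpha^{2g}$. Then $X$ and $Y$ are $B$-dual.
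\end{proposition}
\begin{proof}
Let $A$ and $A'$ be the local systems of $X$ and $Y$.

{\em Step 1: images of lifts.} Given a lift of $W_g$ to $X\times_BY$, factor it as
\[
W_g\to T\to X\times_BY,
\]
where the first map is $k$-connected and the second is $(k-1)$-truncated. Call $T$ the {\em image} of the lift. The map $T\to B$ is $k$-connected, so it is a $K(C,k)$-bundle for a local subsystem $C\subset A\oplus A'$. We call $|C|$ the {\em size} of the lift, or of its orbit.

Stabilization does not change the image. By Lemma~\ref{bounded}, the number of orbits of lifts to $X\times_BY$ is at most a constant $N$, and their images belong to a finite list independent of $g$. Apply Lemmas~\ref{bounded} and \ref{Kreck} to each $T$ in this list. For all sufficiently large $g$ we obtain the following:
\begin{enumerate}
\item[(a)] two $k$-connected lifts of $W_g$ to $T$ with the same class in $\Omega_{2k}(T)$ lie in the same $\Gamma_g$-orbit;
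\item[(b)] the homomorphism \eqref{torus map} is surjective at every $k$-connected lift of $W_g$ to $T$.
\end{enumerate}
From now on $g$ is that large.

{\em Step 2: correspondences.} Write a linear map $V_X(g)\to V_Y(g)$ as a matrix with entries in $\Hom(\ell_a,\ell_b)$. A $\Gamma_g$-orbit $O\subset\Pi_X\times\Pi_Y$ supports a non-zero invariant matrix if and only if $\Li_X^{-1}\otimes\Li_Y$ is trivial on the corresponding component of $\M_{X\times_BY}$. Call such an orbit {\em admissible}. Its invariant matrix $\Phi_O$ is unique up to a scalar, and these matrices form a basis of the space of intertwiners. In particular, this space has dimension at most $N$.

Let $O$ be admissible, with image $T$. By (b), the pullbacks of $\omega_X$ and $\omega_Y$ to $\Omega_n(T)$ coincide. Put
\[
D=C\cap A,\qquad D'=C\cap A',
\]
\[
X'=T/D',\qquad Y'=T/D,\qquad S=T/(D\oplus D').
\]
The maps from $T$ to $X$ and $Y$ factor through $X'$ and $Y'$, respectively. Furthermore, $X'\to S$ is a $K(D,k)$-bundle, $Y'\to S$ is a $K(D',k)$-bundle, and $T\simeq X'\times_SY'$. For $P=X'*_SY'$ there is a Mayer--Vietoris sequence
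\[
\Omega_n(T)\to\Omega_n(X')\oplus\Omega_n(Y')\to\Omega_n(P)\xrightarrow{\ \partial\ }\Omega_{2k}(T).
\]
Since $U(1)$ is divisible, the pullbacks of $\omega_X$ and $\omega_Y$ extend to a character $\Theta$ of $\Omega_n(P)$. For every character $\nu$ of $\Omega_{2k}(T)$, the product $\Theta_\nu=\Theta\cdot(\nu\circ\partial)$ is another extension. Let $\beta_\nu:D\otimes D'\to U(1)$ be its pairing.

The character $\Theta$ defines a flat line bundle on $\M_P$. Identify its restrictions to $\M_{X'}$ and $\M_{Y'}$ with the pullbacks of $\Li_X$ and $\Li_Y$. Transport along the segments of the join gives a parallel isomorphism $\sigma:\Li_X\to\Li_Y$ over $\M_T$. For a lift $t$ of $W_g$ to $T$, put $\sigma_\nu(t)=\nu(W_g,t)\,\sigma(t)$. Define an intertwiner by
\begin{equation}
\label{Psi}
\Psi_{O,\nu}(a,b)=\sum_{t\mapsto(a,b)}\sigma_\nu(t),\qquad a\in\Pi_X,\ b\in\Pi_Y,
\end{equation}
where $t$ runs through $\pi_0\F_{T/B}(W_g)$.

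{\em Step 3: the matrices $\Psi_{O,\nu}$ span the space of intertwiners.} We show that $\Phi_O$ lies in their span, by induction on the size of $O$. Let $t_0$ be a $k$-connected lift to $T$ that maps into $O$. Only finitely many classes in $\Omega_{2k}(T)$ are represented by lifts of $W_g$. So there is a linear combination of characters $\nu$ equal to $1$ on the class of $t_0$ and to $0$ on the other represented classes. The corresponding combination of the matrices \eqref{Psi} is the sum of $\sigma(t)$ over the lifts $t$ bordant to $t_0$.

By (a), the $k$-connected lifts in this sum form a single orbit. On the corresponding component of $\M_T$, the section $\sigma$ is a non-zero constant multiple of the pullback of $\Phi_O$, since both are parallel. Hence, these lifts contribute a non-zero multiple of $\Phi_O$. Each of the remaining lifts is surjective on $\pi_kB$ but not on $\pi_kT$, so it maps to an orbit of smaller size. Their total contribution is an intertwiner supported on such orbits, and the induction hypothesis applies to it.

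{\em Step 4: the rank of $\Psi_{O,\nu}$.} By \eqref{cohomology}, the set $\pi_0\F_{T/B}(W_g)$ splits into
\[
|H^k(W;C)|\cdot|C/(D\oplus D')|^{2g}
\]
orbits under translation by $D^{2g}\times(D')^{2g}$. Consider the part of \eqref{Psi} coming from one of them. Its lifts have the form $(a+u,b+v)$, where $a$ and $b$ are lifts to $X'$ and $Y'$ over a fixed $S$-structure, $u\in D^{2g}$, and $v\in(D')^{2g}$.

The segments of the join form a loop of $P$-structures
\[
\gamma:\quad a\to b\to a+u\to b+v\to a.
\]
Collapsing the cones on the base sections $a$ and $b$ identifies the join with the fiberwise smash product $X'\wedge S^1\wedge Y'$. Only the third segment of $\gamma$ survives. So the lift of $S^1\times W_g$ defined by $\gamma$ differs from the constant one by the class $\pm[S^1]\times(u\cup v)$. The constant lift bounds. By \eqref{difference},
\[
\Theta_\nu(\gamma)=\beta_\nu(u\cup v)^{\pm1},
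\]
with a sign depending only on conventions. On the other hand, $\partial\gamma$ is the alternating sum of the classes of the four $T$-structures along $\gamma$. With the appropriate sign convention for $\partial$, this gives
\[
\sigma_\nu(a,b+v)^{-1}\,\sigma_\nu(a+u,b+v)\,\sigma_\nu(a+u,b)^{-1}\,\sigma_\nu(a,b)=\Theta_\nu(\gamma).
\]
Thus, after rescaling rows and columns, our part of \eqref{Psi} is a submatrix of the matrix $(\beta_\nu(u\cup v)^{\pm1})_{u,v}$. The latter has rank $r^{2g}$, where $r$ is the common index in $D$ and $D'$ of the two kernels of $\beta_\nu$. We conclude that
\begin{equation}
\label{rank bound}
\operatorname{rank}\Psi_{O,\nu}\leq|H^k(W;C)|\,\rho^{2g},
\qquad \rho=\frac{|C|\,r}{|D|\,|D'|}\in\ZZ.
\end{equation}

{\em Step 5: conclusion.} The groups $C/D'$ and $C/D$ embed into $A$ and $A'$, and $r\leq\min(|D|,|D'|)$. So $\rho\leq\alpha$. If equality holds, then $C/D'=A$, $C/D=A'$, and $\beta_\nu$ is perfect. In this case $X'\simeq X$, $Y'\simeq Y$, and $\Theta_\nu$ is the required duality.

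Suppose that equality never holds. By Step 3, every intertwiner is a linear combination of at most $N$ matrices $\Psi_{O,\nu}$. By \eqref{rank bound}, its rank is at most $c(\alpha-1)^{2g}$, with $c$ independent of $g$. This contradicts the hypothesis.
\end{proof}

\begin{corollary}
\label{matching}
Let $X_1,\dots,X_p$ and $Y_1,\dots,Y_q$ be $B$-theories, with repetitions allowed. Suppose that
\begin{equation}
\label{relation}
\sum_iZ_{X_i/B}(M)=\sum_jZ_{Y_j/B}(M)
\end{equation}
for all closed $n$-dimensional $B$-manifolds $M$ such that $M\to B$ is $k$-connected. Then $p=q$ and, after renumbering, $X_i$ is $B$-dual to $Y_i$ for all $i$.
\end{corollary}
\begin{proof}
A trivial surgery on a $(k-1)$-sphere keeps $M\to B$ $k$-connected. By Lemma~\ref{surgery}, it multiplies each term of \eqref{relation} by the order of the corresponding theory. Iterating it and using the Vandermonde determinant, we see that \eqref{relation} holds separately for the theories of each order. So we may assume that all of them have order $\alpha$.

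Any non-empty closed $n$-dimensional $B$-manifold can be made $k$-connected over $B$ by surgeries on spheres of dimension at most $k-1$. By Lemma~\ref{surgery}, relation \eqref{relation} therefore holds for all of them, in particular for mapping tori. Finite-dimensional unitary representations are determined by their characters, so Lemma~\ref{states}(i) gives
\[
\bigoplus_iV_{X_i}(g)\cong\bigoplus_jV_{Y_j}(g)\qquad\text{for all }g.
\]
By Lemma~\ref{states}(ii), either both lists are empty or neither is. In the second case there is an index $j$ such that, for infinitely many $g$, the component $V_{X_1}(g)\to V_{Y_j}(g)$ of this isomorphism has rank at least $\alpha^{2g}/q$. By Proposition~\ref{rank}, $X_1$ and $Y_j$ are $B$-dual. Cancel their equal terms in \eqref{relation} and use induction.
\end{proof}

In particular, two $B$-theories are $B$-dual if and only if their relative partition functions coincide. So $B$-duality is an equivalence relation, and it is preserved by pullback along maps of bases.

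\section{Classification results}
\label{classification}

\subsection{Recovering the base}

For a reduced theory $X$, let $B_X$ be its fiberwise $(k-1)$-truncation over $BSO$. Each component of $B_X$ is a base, and the part of $X$ over it is a theory over that base. Below, all maps and mapping spaces are taken over $BSO$.

Let $B$ be a base, let $E$ be a duality class of $B$-theories, and let $-1\leq m\leq k-1$. Put
\[
h^m_X(B,E)=\#\{f\in\Map(B,B_X)\mid f\text{ is $m$-truncated and }f^*X\in E\}.
\]
The space in braces is a union of components of a $\pi$-finite space.

\begin{lemma}
\label{counting}
If $X$ and $Y$ are reduced theories with $Z_X=Z_Y$, then $h^m_X=h^m_Y$ for all $m$.
\end{lemma}
\begin{proof}
We use descending induction on $m$. Let $M\to B$ be $k$-connected. Then $B$ is obtained from $M$ by attaching cells of dimension greater than $k$, so restriction $\Map(B,B_X)\to\F_{B_X}(M)$ is an equivalence. Hence,
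\[
Z_X(M)=\int_{f\in\Map(B,B_X)}Z_{f^*X/B}(M).
\]
The right side is a finite sum with positive rational coefficients independent of $M$. There is a similar formula for $Y$. Clearing denominators and applying Corollary~\ref{matching}, we get $h^{k-1}_X=h^{k-1}_Y$, since every map $B\to B_X$ or $B\to B_Y$ is $(k-1)$-truncated.

Now let $m\geq0$. An $m$-truncated map $B\to B_X$ factors uniquely as a map of bases $p:B\to B'$ followed by an $(m-1)$-truncated map, where the fiber of $p$ is a $K(G,m)$. For $m=0$ this means a non-empty finite set $G$. Therefore,
\begin{equation}
\label{recursion}
h^m_X(B,E)=\sum_p\frac{1}{\#\Aut(p)}\sum_{E':\,p^*E'=E}h^{m-1}_X(B',E').
\end{equation}
Here $p$ runs through the equivalence classes of such maps, and $\Aut(p)$ is the $\pi$-finite space of self-equivalences of $B'$ under $B$. Only finitely many terms are non-zero. The term with $|G|=1$ is $h^{m-1}_X(B,E)$.

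Put $\mu(B)=|\pi_mF|/|\pi_{m+1}F|$, where $F$ is the fiber of $B\to BSO$. The homotopy exact sequence gives $\mu(B')=\mu(B)/|G|$. Suppose that $h^m_X=h^m_Y$, but $h^{m-1}_X$ and $h^{m-1}_Y$ differ at $(B,E)$. By \eqref{recursion}, they also differ at some $(B',E')$ with $\mu(B')\leq\mu(B)/2$. So they differ at bases with arbitrarily small $\mu$. Each of these bases admits an $(m-1)$-truncated map to $B_X$ or $B_Y$, and such a map induces an isomorphism on $\pi_{m+1}$ of the fibers over $BSO$. This bounds $\mu$ below by a positive constant, a contradiction.
\end{proof}

\subsection{The classification theorem}

\begin{theorem}
\label{main}
Let $X$ and $Y$ be theories in odd dimension $n=2k+1\geq5$. The following conditions are equivalent:
\begin{enumerate}
\item[(1)] $Z_X(M)=Z_Y(M)$ for every closed connected oriented smooth $n$-manifold $M$;
\item[(2)] the reductions of $X$ and $Y$ are dual of type $(k,k)$;
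\item[(3)] $X$ and $Y$ are connected by a chain of dualities.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{reduction} shows that (2) implies (3), and Proposition~\ref{Poisson} shows that (3) implies (1).

Assume (1). By the same two propositions, we may suppose that $X$ and $Y$ are reduced. The number $h^{-1}_X(B,E)$ counts the components of $B_X$ which, together with their duality classes of theories, are equivalent to $(B,E)$. Each is counted with the same positive weight, namely the cardinality of the space of self-equivalences of $B$ preserving $E$. By Lemma~\ref{counting}, there is an equivalence $B_X\simeq B_Y$ under which the two theories over each component $B$ are $B$-dual. The disjoint union of these dualities gives (2).
\end{proof}

\begin{corollary}
Let $X$ be a reduced theory. The space $B_X$ over $BSO$ and the order of $X$ over each of its components are determined by $Z_X$. If $X\to BSO$ is $(k-1)$-truncated, then every reduced theory with the same partition function is isomorphic to $X$.
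\end{corollary}
\begin{proof}
A duality of type $(k,k)$ between reduced theories, as constructed in the proof of Theorem~\ref{main}, preserves these data. If all the orders are $1$, it is an isomorphism.
\end{proof}

Example~\ref{Z4} shows that the order cannot be replaced by the group itself. The remaining ambiguity is described by the next statement, which parallels the parametrization of Lagrangian subcategories of a twisted Drinfeld double in \cite{NN}.

\begin{corollary}
\label{list}
Let $X$ be a reduced theory, viewed as a $K(A,k)$-bundle over $B_X$. Up to isomorphism, the reduced theories with partition function $Z_X$ are precisely those obtained as follows. Choose a local subsystem $D\subset A$ and put $S=X/D$. Choose a subfibration $Y\subset\Triv(X/S)$ consisting of one component in each fiber, and equip it with the restriction of \eqref{tautological}. In particular, there are finitely many such theories.
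\end{corollary}
\begin{proof}
By \eqref{pi Triv} and \eqref{Freudenthal}, a fiber of $\Triv(X/S)$ has finitely many components, each of them a $K(\widehat{D},k)$. So every $Y$ as in the statement is reduced and dual to $X$, and there are finitely many choices.

Conversely, let $Y$ be reduced with $Z_Y=Z_X$. The proof of Theorem~\ref{main} provides a duality over $S=X/D$ for some $D$. Represent its character by a family of maps $X_s*Y_s\to J_s$ extending $\omega_s$. This family determines a map $Y\to\Triv(X/S)$ under which \eqref{tautological} pulls back to the given character. On $\pi_k$ of the fibers it induces the isomorphism defined by the perfect pairing. Hence, it identifies each $Y_s$ with a component of $\Triv(X/S)_s$.
\end{proof}

\end{document}
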